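\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tXi}{\widetilde{\Xi}}

\begin{document}

\title{The shear-lag formula for the Lam\'e system with randomly distributed stiff fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive Cox's shear-lag formula for the stiffness of a short-fiber composite, and for the force carried by its fibers, from the three-dimensional Lam\'e system. The fibers are random, may be curved, and may nearly touch. The error bound is uniform in their stiffness and covers the regime in which they carry almost all of the load.
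\end{abstract}

\section{Introduction}

We study the Lam\'e system in $\R^3$ for a matrix reinforced by infinitely many slender fibers. The fiber radius is the unit of length, and $K\ge1$ is a fixed constant.

A fiber is a pair $X=(x,\omega)$. Here $x\in\R^3$ is its position, and its shape $\omega$ is a $C^4$ curve $\gamma_\omega:[-l,l]\to\R^3$, parametrized by arclength, with $\gamma_\omega(0)=0$. The shape includes the length and the orientation. We write
$$\gamma=x+\gamma_\omega,\qquad \tau=\gamma',\qquad D_X=\{y\in\R^3 : \mathrm{dist}(y,\gamma)<1\}.$$
We assume that there are numbers $L$ and $0\le\kappa\le K/L$ such that every fiber satisfies
\begin{equation}\label{shape}
\frac LK\le l\le L,\qquad |\gamma(s)-\gamma(t)|\ge\frac{|s-t|}{K},\qquad |\tau^{(j)}|\le\kappa L^{1-j},\quad j=1,2,3.
\end{equation}
Thus $L$ measures the aspect ratio, and $\kappa=0$ means that the fibers are straight.

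The fibers form a stationary ergodic marked point process $\Xi$, and the sets $\overline{D}_X$, $X\in\Xi$, are disjoint. No lower bound on their distances is imposed. The intensity measure of $\Xi$ is $\nu=n\,dx\,m(d\omega)$, where $n>0$ and $m$ is a probability measure. Averages with respect to $m$ are denoted by $\langle\cdot\rangle$. Up to the end caps, the volume fraction of $D:=\bigcup_{X\in\Xi}D_X$ is $\phi:=2\pi n\langle l\rangle$. Let $c_j$ be the $j$-th cumulant measure of $\Xi$. We assume that
\begin{equation}\label{mixing}
\E\sum_{X\ne Y}\delta_{(X,Y)}\le K\,\nu\otimes\nu,\qquad
|c_j|\big(\{X_1\in\cdot\,\}\big)\le K\nu,\quad j=2,3,4.
\end{equation}
The first condition bounds the pair correlation, and the second says that correlations up to order four are summable. In the Appendix we verify both for a standard hard-core model.

The matrix and the fibers are isotropic, with elasticity tensors
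$$\C^0e=\lambda(\mathrm{tr}\,e)I+2\mu e,\qquad \C^1e=\lambda_1(\mathrm{tr}\,e)I+2\mu_1e,$$
where
\begin{equation}\label{moduli}
\frac1K\le\mu,\ \ 3\lambda+2\mu,\ \ \frac{3\lambda_1+2\mu_1}{\mu_1}\le K,\qquad\qquad \mu_1\kappa^2\le KL.
\end{equation}
The last condition makes bending energy negligible. It is void for straight fibers, and it allows $\mu_1$ up to order $L^3$ for curved ones.

Put $\C=\chi_{\R^3\setminus D}\C^0+\chi_D\C^1$, $e(v)=\frac12(\nabla v+(\nabla v)^T)$ and $(E,E')=\sum E_{ij}E'_{ij}$. For a symmetric matrix $E$, the effective tensor $\C^*$ is given by
\begin{equation}\label{cell}
(\C^*E,E)=\inf_{v\in\mathcal A}I[v],\qquad I[v]:=\E\big(\C(E+e(v)),E+e(v)\big).
\end{equation}
Here $\mathcal A$ consists of the stationary vector fields with $\E(|v|^2+|\nabla v|^2)<\infty$. Along a minimizing sequence, $E+e(v)$ converges in mean square to the strain $e(u)$ of the solution of
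$$\nabla\cdot(\C e(u))=0\quad\mbox{in }\R^3,\qquad \nabla u\mbox{ stationary},\qquad \E\nabla u=E;$$
see \cite{jko}. We want to determine $\C^*$ and the stress in the fibers.

The computations of Babu\v{s}ka, Andersson, Smith and Levin \cite{basl} on damage in fiber composites led to a large literature on gradient estimates. Li and Vogelius \cite{lv} and Li and Nirenberg \cite{ln} proved that, at fixed contrast, the gradient is bounded independently of the distances between inclusions. For two rigid inclusions at distance $\epsilon$ in the plane, Bao, Li and Li \cite{bll} obtained the upper bound $C\epsilon^{-1/2}$. See \cite{bll2,ky,lz} and the survey \cite{dy} for later developments. At high contrast, these results describe the field between a few inclusions of fixed shape. They do not tell how the load is shared in a composite with many long, stiff fibers.

For that question the standard tool is the shear-lag model of Cox \cite{cox}, combined with Krenchel's average over orientations \cite{kr}. Cox replaced the matrix around a straight fiber by shear springs of stiffness $2\pi\mu/\log R$, anchored at a distance $R$ which he took to be the fiber spacing. The accuracy of the model and the choice of $R$ have been much debated; see Nairn \cite{na}. Formal slender-body derivations were given by Russel and Acrivos \cite{ra} and Russel \cite{ru}. The analogous formulas for rigid rods in a viscous fluid are due to Batchelor \cite{ba}, and to Shaqfeh and Fredrickson \cite{sf}, who explained the appearance of the spacing by screening. The weakening effect of waviness was studied numerically by Fisher, Bradshaw and Brinson \cite{fbb}.

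The rigorous results closest to this problem that we know of are of three kinds. Pideri and Seppecher \cite{ps} and Bellieud and Gruais \cite{bg} homogenized periodic arrays of parallel stiff fibers which run through the whole body. Mori, Ohm and Spirn \cite{mos} justified slender-body theory for a single filament. G\'erard-Varet and H\"ofer \cite{gh} and Duerinckx and Gloria \cite{dg} proved dilute formulas for random particles of bounded aspect ratio, where the particles are a small perturbation of the matrix. In our setting $|\C^*|$ may exceed $|\C^0|$ by a power of $L$, and the interaction between fibers changes the leading term.

To state the result, define
\begin{equation}\label{scales}
\begin{gathered}
R:=\min\big\{L,\sqrt{\mu_1},\phi^{-1/2}\big\},\qquad \Lambda:=\log R,\\
W_*:=\phi\min\Big\{\mu_1,\frac{L^2}{\Lambda}\Big\},\qquad \delta:=\frac{\log\log L}{\Lambda},
\end{gathered}
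\end{equation}
and
$$a:=\frac1{2\pi\mu},\qquad b:=\frac{\lambda+3\mu}{4\pi\mu(\lambda+2\mu)},\qquad E_1:=\frac{\mu_1(3\lambda_1+2\mu_1)}{\lambda_1+\mu_1},\qquad A:=\pi E_1.$$
So $E_1$ is the Young modulus of a fiber and $A$ is its axial stiffness. On each fiber let $T=T_X$ solve
\begin{equation}\label{ode}
\begin{cases}
-a\Lambda T''+\Big(b\Lambda|\tau'|^2+\dfrac1A\Big)T=\tau\cdot E\tau,&\mbox{in }(-l,l),\\
T(\pm l)=0,
\end{cases}
\end{equation}
and set
$$W(E):=n\Big\langle\int_{-l}^{l}T\,\tau\cdot E\tau\,ds\Big\rangle.$$
Equation \eqref{ode} is the elastic counterpart of Hinch's equation \cite{hi} for the tension of a thread in a viscous flow. Our main theorem is the following.

\begin{theorem}\label{thm1}
Assume \eqref{shape}--\eqref{moduli}. There are $R_0$ and $C$, depending only on $K$, such that if $R\ge R_0$, then for every symmetric matrix $E$,
\begin{equation}\label{main}
-C\delta\,W_*|E|^2\le(\C^*E,E)-(\C^0E,E)-W(E)\le\frac C\Lambda\,W_*|E|^2.
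\end{equation}
Moreover $C^{-1}W_*\le\max_{|E|=1}W(E)\le CW_*$.
\end{theorem}

From now on, $C$ and the constants in $O(\cdot)$ depend only on $K$, and $R\ge R_0$ with $R_0$ large. In particular they do not depend on $L$, $\mu_1$, $\phi$ or $m$. Note that $1/\Lambda\le\delta$.

For straight fibers, \eqref{ode} is solved by
\begin{equation}\label{profile}
T(s)=A\,(\tau\cdot E\tau)\Big(1-\frac{\cosh\beta s}{\cosh\beta l}\Big),\qquad \beta^2=\frac{2\mu}{E_1\Lambda},
\end{equation}
and we obtain the formula of Cox and Krenchel.

\begin{corollary}\label{cor}
For straight fibers of length $2L$, with any distribution of directions, and for $|E|\le1$,
$$(\C^*E,E)=(\C^0E,E)+\phi E_1\Big(1-\frac{\tanh\beta L}{\beta L}\Big)\Big(\big\langle(\tau\cdot E\tau)^2\big\rangle+O(\delta)\Big).$$
For rigid fibers the same formula holds with $\phi E_1(1-\tanh(\beta L)/(\beta L))$ replaced by $4\pi\mu nL^3/(3\Lambda)$.
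\end{corollary}

The rigid case has the form predicted in \cite{ba,sf} for suspensions. It shows that Theorem \ref{thm1} is not a dilute expansion. Indeed, $\Lambda=\log L$ when $\phi\le L^{-2}$, while $\Lambda=\frac12\log L$ when $\phi=L^{-1}$. In the second case each fiber contributes twice as much as an isolated one.

The curvature term quantifies the effect of waviness. For example, if $|\tau'|\equiv\kappa$ and $E=I$, then $T$ is the tension of a straight fiber whose axial stiffness is only $A/(1+b\Lambda\kappa^2A)$.

The function $T$ also describes the actual stress. Let $N_X(s)$ be the integral of $\tau\cdot(\C^1e(u))\tau$ over the cross-section of $D_X$ at $\gamma(s)$. This is the axial force in the fiber. For a stationary family of numbers $g_X$, denote its mean per unit volume by
$$\M\,g_X:=\E\sum_{X\in\Xi,\ x\in[0,1)^3}g_X.$$

\begin{theorem}\label{thm2}
Under the hypotheses of Theorem \ref{thm1},
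$$\M\int_{-l}^l|N_X-T_X|\,ds\le C\sqrt\delta\,W_*|E|.$$
\end{theorem}

The accuracy of both theorems is only logarithmic. They determine Cox's radius $R$ up to powers of $\log L$, and they do not give an exact formula at a fixed volume fraction. We do not obtain pointwise bounds for the stress.

In Section 2 we state the key estimates, Proposition \ref{key}, and derive Theorem \ref{thm1} from them. Sections 3 and 4 contain the proof of the proposition. The main step is Proposition \ref{screen}, which shows that the fibers screen each other for every distribution of shapes and directions. Theorem \ref{thm2} is proved in Section 5. The Appendix treats an example for \eqref{mixing} and the limit of infinite coefficients.

\section{Outline of the proof of Theorem \ref{thm1} and estimates for the tension equation}

By homogeneity we assume $|E|\le1$. Put
$$\ell:=\min\{L,\sqrt{\mu_1\Lambda}\},\qquad T_*:=\ell^2/\Lambda,\qquad \Lambda_1:=\log L.$$
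Then $R\le\ell\le L$ and $W_*=\phi T_*$. Also $nL$ is comparable to $\phi$, and $A$ is comparable to $\mu_1$.

Let $G$ be the Kelvin matrix of $\C^0$, so that $\widehat G(\xi)=(\mu|\xi|^2I+(\lambda+\mu)\xi\otimes\xi)^{-1}$. It is even, homogeneous of degree $-1$, and $2G(\tau)=a\,\tau\otimes\tau+b(I-\tau\otimes\tau)$ for unit vectors $\tau$. The force exerted by a fiber on the matrix, and the resulting slip, will be approximated by
$$f:=(T\tau)',\qquad w:=2\Lambda G(\tau)f=\Lambda(aT'\tau+bT\tau').$$
On $H_0^1(-l,l)$ we use the norm
$$\|t\|_X^2:=\int_{-l}^l\Big(a\Lambda|t'|^2+b\Lambda|\tau'|^2|t|^2+\frac{|t|^2}A\Big)ds.$$
Equation \eqref{ode} says that $(T,t)_X=\int t\,\tau\cdot E\tau$ for all $t$. It also gives
\begin{equation}\label{ident}
\tau\cdot(E\tau+w')=\frac TA,\qquad W(E)=n\big\langle\|T\|_X^2\big\rangle=n\Big\langle\int\Big(w\cdot f+\frac{T^2}A\Big)\Big\rangle.
\end{equation}

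By \eqref{shape}, there is $c_0=c_0(K)\in(0,1)$ such that each $y$ within distance $c_0L$ of $\gamma$ has a unique nearest point $\gamma(s)$, with $|\nabla s|\le2$. We write $y=\gamma(s)+z$. The set where $|s|<l$ is called the tube, and the sets where $s=\pm l$ are called the caps. In the tube we use a parallel normal frame. Then $\partial_sz=-(z\cdot\tau')\tau$, $\partial_sy=J\tau$ and $dy=J\,dz\,ds$, where $J=1-z\cdot\tau'$.

Let $\sigma_s$ be the uniform probability measure on the cross-section of $D_X$ at $\gamma(s)$. For $t\in H^1_0(-l,l)$, let $\Sigma_X[t]$ be the field equal to $\pi^{-1}t(s)\,\tau\otimes\tau$ in the tubular part of $D_X$, and zero elsewhere. For a test field $V$ we have $\int(\Sigma_X[t],\nabla V)\,dy=\int t\,\tau\cdot\frac{d}{ds}\big(\int V\,d\sigma_s\big)ds$. Hence
\begin{equation}\label{div}
\nabla\cdot\Sigma_X[t]=\int_{-l}^l(t\tau)'\,\sigma_s\,ds.
\end{equation}

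Finally, let $P$ be the bounded Fourier multiplier $P\Sigma=\widehat G^{1/2}\,\nabla\cdot\Sigma$, with value $0$ at $\xi=0$. Multipliers act on square integrable stationary fields through the spectral theorem for the group of translations. Components with disjoint frequency supports are then orthogonal.

\begin{prop}\label{key}
There are $v\in\mathcal A$ and a bounded stationary family $t_X\in H_0^1(-l,l)$, $X\in\Xi$, such that, with $\Sigma=\sum_{X\in\Xi}\Sigma_X[t_X]$,
\begin{gather}
I[v]\le(\C^0E,E)+W(E)+CW_*/\Lambda;\label{k1}\\
\M\|t_X-T_X\|_X^2\le CW_*/\Lambda^2;\label{k2}\\
\E|P\Sigma|^2\le n\Big\langle\int w\cdot f\Big\rangle+C\delta W_*.\label{k3}
\end{gather}
\end{prop}

We shall use the following bounds throughout.

\begin{lemma}\label{lemode}
With $\vartheta:=\kappa+\ell/(\mu_1\Lambda)$,
\begin{equation}\label{Tb}
\begin{gathered}
|T|\le CT_*,\qquad |T'|+|f|\le C\ell/\Lambda,\qquad |f'|\le C/\Lambda,\\
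|w|\le C\ell,\qquad |w'|\le C,\qquad |w''|\le C\vartheta.
\end{gathered}
\end{equation}
Moreover
\begin{equation}\label{fL2}
\|T\|_X^2\le CLT_*,\qquad \int|f|^2\le C\ell^3/\Lambda^2,\qquad \mu_1\vartheta^2\le CT_*/\Lambda^2.
\end{equation}
\end{lemma}

\begin{proof}
The functions $A$ and $(l^2-s^2)/(2a\Lambda)$ are supersolutions of \eqref{ode} with right side $1$, so $|T|\le CT_*$. The equation then gives $|T''|\le C/\Lambda$, and interpolation on intervals of length $\ell/K$ gives $|T'|\le C\ell/\Lambda$. Differentiating the equation, we get $|T'''|\le C\vartheta/\Lambda$. Together with \eqref{shape}, this proves \eqref{Tb} and the first bound in \eqref{fL2}.

If $\ell=L$, the second bound in \eqref{fL2} follows from \eqref{Tb}. Otherwise $\ell^2=\mu_1\Lambda$. The function $T$ minimizes
$$\int\Big(a\Lambda t'^2+b\Lambda|\tau'|^2t^2+A^{-1}(t-A\,\tau\cdot E\tau)^2\Big)ds.$$
The competitor $t=A(\tau\cdot E\tau)\min\{1,(l-|s|)/\ell\}$ shows that the minimum is at most $C(\Lambda A^2/\ell+A\ell)\le C\ell^3/\Lambda$. The second bound follows.

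Finally, $\mu_1\kappa^2\le C\ell$. This is \eqref{moduli} if $\ell=L$, and otherwise $\mu_1\le L^2$. Since $\ell^2\le\mu_1\Lambda$ and $\ell\ge e^\Lambda$, we get $\mu_1\vartheta^2\le C\ell\le C\ell^2/\Lambda^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} from Proposition \ref{key}]
By \eqref{fL2}, $W(E)\le CW_*$. For the reverse bound take $E=I/\sqrt3$. We have $\|T\|_X^2\ge2\int t\,\tau\cdot E\tau-\|t\|_X^2$ for all $t$. The choice $t=cT_*(1-s^2/l^2)$, with $c=c(K)$ small, gives $\|T\|_X^2\ge LT_*/C$.

The upper bound in \eqref{main} is \eqref{k1}. For the lower bound we use the polarization argument of Hashin and Shtrikman \cite{hs}. For symmetric $e$ we have $(\C^1e,e)\ge E_1(\tau\cdot e\tau)^2$, and $\C^1-\C^0\ge(1-C/\mu_1)\C^1$. Hence, for every real $t$,
$$\big((\C^1-\C^0)e,e\big)\ge\frac{2t}\pi\,\tau\cdot e\tau-\Big(1+\frac C{\mu_1}\Big)\frac{t^2}{\pi A}.$$
For any $\tilde v\in\mathcal A$, completing the square at each frequency gives
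$$\E\big[(\C^0e(\tilde v),e(\tilde v))+2(\Sigma,e(\tilde v))\big]\ge-\E|P\Sigma|^2.$$
Since $\E\nabla\tilde v=0$, these two inequalities imply
$$I[\tilde v]\ge(\C^0E,E)+\M\Big[2(T_X,t_X)_X-\Big(1+\frac C{\mu_1}\Big)\int\frac{t_X^2}A\Big]-\E|P\Sigma|^2.$$
By \eqref{k2}, the Cauchy--Schwarz inequality and $\mu_1\ge\Lambda$, the middle term equals $2W(E)-n\langle\int T^2/A\rangle+O(W_*/\Lambda)$. Now \eqref{k3} and \eqref{ident} give $I[\tilde v]\ge(\C^0E,E)+W(E)-C\delta W_*$.
\end{proof}

\section{Estimates of the trial displacement $v$}

In this section we prove \eqref{k1}. Only the first condition in \eqref{mixing} is used.

\subsection{Estimates near one fiber}

Let $\alpha_1=\lambda_1/(2\lambda_1+2\mu_1)$ be the Poisson ratio of the fibers. Put
$$p=E\gamma+w,\qquad \Omega=p'\otimes\tau-\tau\otimes p',\qquad h(y)=\Big(\Omega(s)-E-\alpha_1\frac{T(s)}AI\Big)z.$$
The matrix $\Omega$ is skew, and $p'=\Omega\tau+(T/A)\tau$ by \eqref{ident}. By \eqref{Tb}, $|\Omega|+|T|/A\le C$ and $|\Omega'|+|T'|/A\le C\vartheta$. In particular $|h|+|\nabla h|\le C$ for $|z|\le2$.

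In $D_X$ define $v_X=w(s)+h$. Then
$$Ey+v_X=p(s)+\Omega(s)z-\alpha_1\frac{T(s)}Az.$$
In the caps this is a rigid displacement, because $T(\pm l)=0$. In the tube, differentiation in $s$ and $z$ gives
$$E+e(v_X)=\frac TA\big(\tau\otimes\tau-\alpha_1(I-\tau\otimes\tau)\big)+O(\vartheta).$$
Therefore
\begin{equation}\label{instress}
\C^1(E+e(v_X))=\Sigma_X[T]+O(\mu_1\vartheta),\qquad |\nabla v_X|\le C\qquad\mbox{in }D_X.
\end{equation}
By \eqref{fL2} and the Cauchy--Schwarz inequality,
\begin{equation}\label{inside}
\int_{D_X}\big(\C^1(E+e(v_X)),E+e(v_X)\big)\le\int\frac{T^2}A+\frac{CLT_*}\Lambda.
\end{equation}

Outside $D_X$ we use the field of a straight line force. For fixed $s$ and $\hat z=z/|z|$, it is
$$U(z)=-2G(\tau)f\log|z|+(a-b)(\hat z\cdot f)\hat z,\qquad z\perp\tau.$$
Its stress is homogeneous of degree $-1$, and its traction on each circle $|z|=r$ has resultant $-f$. An integration by parts thus gives
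\begin{equation}\label{ring}
\int_{r_1<|z|<r_2}(\C^0e(U),e(U))\,dz=2f\cdot G(\tau)f\,\log\frac{r_2}{r_1}.
\end{equation}

Let $R_1=c_0R$ and $\varphi(r)=\log(R_1/r)/\log R_1$. Let $\psi$ be the piecewise linear function which vanishes at $1$ and $R_1$ and equals $1$ on $[2,R_1/2]$. Define
$$v_X=\varphi(|z|)w(s)+(a-b)\psi(|z|)(\hat z\cdot f(s))\hat z+(2-|z|)_+\,h\qquad\mbox{for }1\le|z|\le R_1,$$
and $v_X=0$ at larger distances from $\gamma$. This is a Lipschitz field on $\R^3$. By \eqref{Tb} and $R\le\ell$,
\begin{equation}\label{vb}
|v_X|\le\frac{C\ell}\Lambda\Big(1+\log\frac{R_1}{|z|}\Big),\qquad|\nabla v_X|\le\frac{C\ell}{\Lambda|z|}\qquad\mbox{for }1<|z|<R_1.
\end{equation}
Since $\log R_1=\Lambda+O(1)$, in the part of the tube where $2<|z|<R_1/2$ we have
\begin{equation}\label{vU}
\nabla v_X=\nabla_zU+O\Big(\frac{\ell}{\Lambda^2|z|}+\frac{1+\log(R_1/|z|)}\Lambda\Big),\qquad J=1+O\Big(\frac{|z|}L\Big).
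\end{equation}
As $|\nabla_zU|\le C\ell/(\Lambda|z|)$, the errors in \eqref{vU} change the energy by at most $C\ell^2/\Lambda^2$ per unit length. By \eqref{vb}, the rings $1<|z|<2$ and $R_1/2<|z|<R_1$ contribute no more than this, and the caps contribute at most $CR\ell^2/\Lambda^2$. Hence, by \eqref{ring},
\begin{equation}\label{outside}
\int_{\R^3\setminus D_X}(\C^0e(v_X),e(v_X))\le\int w\cdot f+\frac{CLT_*}\Lambda.
\end{equation}

\subsection{Estimates in the narrow regions}

We now cut off $v_X$ near the other fibers. As in \cite{bll}, the transition takes place across the gap. Let $d_X(y)=\mathrm{dist}(y,D_X)$ and $d_X^*=\min_{Y\in\Xi,\,Y\ne X}d_Y$, and put
$$\zeta_X=\min\Big\{1,\Big(2-\frac{2d_X}{d_X^*}\Big)_+\Big\},\qquad O_X=\{d_X^*\le2d_X\}.$$
The functions $\zeta_X$ are locally Lipschitz, and the sets $\{\zeta_X>0\}$ are disjoint. We have $\zeta_X=1$ outside $O_X$, hence in $D_X$, and $|\nabla\zeta_X|\le C/d_X$. On the other fibers, which lie in $O_X$, we have $\zeta_X=0$. By \eqref{vb},
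\begin{equation}\label{Psi}
|\nabla v_X|+|\nabla(\zeta_Xv_X)|\le C\Psi_X\quad\mbox{in }O_X,
\end{equation}
where
$$\Psi_X:=\frac{\ell}{\Lambda d_X}\Big(1+\log\frac{R_1}{|z|}\Big)\chi_{\{1<|z|<R_1\}}.$$
The energy in a single gap is not bounded, but its mean is small.

\begin{lemma}\label{neck}
$\displaystyle\E\sum_{X\in\Xi}\chi_{O_X}(0)\Psi_X(0)^2\le CW_*/\Lambda$.
\end{lemma}

\begin{proof}
Fix $X$ with $0<d:=d_X(0)<R_1$. Let $\mathcal Y$ be the set of fibers $Y$ with $D_Y\cap D_X=\emptyset$ and $d_Y(0)\le2d$. We claim that
\begin{equation}\label{count}
\nu(\mathcal Y)\le C\phi\,d^{3/2}\quad\mbox{if }d\le1,\qquad \nu(\mathcal Y)\le C\phi\,d^2\quad\mbox{if }d\ge1.
\end{equation}
The second bound holds because the $(1+2d)$-neighborhood of an axis has volume at most $CLd^2$.

Let $d\le1$, and let $z_X,z_Y$ be the normal coordinates of the origin with respect to $X,Y$. Then $|z_X|=1+d$ and $|z_Y|\le1+2d$. Since the fibers are disjoint, $|z_X-z_Y|\ge2$. By the triangle inequality and the parallelogram law,
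$$1-d\le|z_Y|\le1+2d,\qquad|z_Y+z_X|\le C\sqrt d.$$
Fix the shape of $Y$. In each normal plane these conditions confine $z_Y$ to a set of area at most $Cd^{3/2}$. In the caps they confine it to a set of volume at most $Cd^2$. So the possible positions of $Y$ fill a volume at most $CLd^{3/2}$, which proves \eqref{count}.

The level set $\{d_X=d\}$ has area at most $CL(1+d)$. By \eqref{mixing} and \eqref{count}, the expectation in the lemma is at most
$$C\phi^2\ell^2\Big(\int_0^1r^{-1/2}dr+\frac1{\Lambda^2}\int_1^{R_1}\Big(1+\log\frac{R_1}r\Big)^2r\,dr\Big)\le\frac{C\phi^2\ell^2R^2}{\Lambda^2}.$$
Since $\phi R^2\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{k1}]
Let $v=\sum_{X\in\Xi}\zeta_Xv_X$. This field is bounded and stationary, and it equals $v_X$ in $D_X$. By \eqref{instress}, \eqref{outside}, \eqref{Psi} and Lemma \ref{neck}, we have $v\in\mathcal A$ and
$$\E(\C^0e(v),e(v))\le n\Big\langle\int w\cdot f\Big\rangle+\frac{CW_*}\Lambda+C\phi.$$
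Here $\phi\le CW_*/\Lambda$. Since $\C\le\C^0+\chi_D\C^1$ and $\E\nabla v=0$, estimate \eqref{k1} follows from \eqref{inside} and \eqref{ident}.
\end{proof}

\section{Estimates of the trial tensions $t_X$}

The choice $t_X=T_X$ is not good enough. Each dyadic length between $R$ and $\ell$ may then add a term of order $W_*/\Lambda$ to $\E|P\Sigma|^2$. We remove these terms by a small correction of the tensions.

\subsection{Estimates of the field of one fiber}

Let $\cH$ be the completion of $C_c^\infty(\R^3;\R^3)$ in the norm $\|V\|_\cH^2=\int(\C^0e(V),e(V))$. Define
$$S_X:H_0^1(-l,l)\to\cH,\qquad S_Xt=G*(\nabla\cdot\Sigma_X[t]).$$
The isometry $\widehat G^{-1/2}:\cH\to L^2$ maps $S_Xt$ to $P\Sigma_X[t]$. Fix a smooth radial function $0\le\theta\le1$ with $\theta=0$ for $|\xi|\le1$ and $\theta=1$ for $|\xi|\ge2$. Let $\theta_R$ be the multiplier $\theta(R\xi)$.

\begin{lemma}\label{one}
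{\rm(i)} If $F=\int g(s)\sigma_s\,ds$ and $1\le r\le r'$, then
$$\int_{|\xi|\le1/r}|\widehat F|^2d\xi\le\frac C{r^2}\int|g|^2,\qquad
\int_{1/r'\le|\xi|\le1/r}\frac{|\widehat F|^2}{|\xi|^2}d\xi\le C\log\frac{2r'}r\int|g|^2.$$
{\rm(ii)} $\|S_Xt\|_\cH^2\le C\Lambda_1\|t\|_X^2$.

\noindent{\rm(iii)} We have
$$\|\theta_RP\Sigma_X[T]\|_{L^2}^2\le\int w\cdot f+\frac{CLT_*}\Lambda,\qquad\|\theta_RP\Sigma_X[T]\|_{L^1}\le\frac{CRL\ell}\Lambda.$$
\end{lemma}

\begin{proof}
If $y$ and $y'$ lie in the cross-sections at $s$ and $s'$, then $|y-y'|\ge|s-s'|/K-2$.

For (i), bound the indicator of the ball by $Ce^{-r^2|\xi|^2}$. Its Fourier transform is $Cr^{-3}e^{-|y|^2/(4r^2)}$, and Schur's test in $(s,s')$ gives the first inequality. The second follows by summing over dyadic shells.

For (ii), use \eqref{div}, Schur's test and
\begin{equation}\label{schur}
\iint\frac{d\sigma_s(y)\,d\sigma_{s'}(y')}{|y-y'|}\le\frac C{1+|s-s'|}.
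\end{equation}

For (iii), note that $\theta\widehat G^{1/2}$ is a smooth symbol of order $-1$, so its kernel is integrable. By scaling, the kernel of $\theta_R\widehat G^{1/2}$ has $L^1$ norm at most $CR$. With $\int|f|\le CL\ell/\Lambda$, this gives the $L^1$ bound.

Let $H$ be the kernel of $\theta_R^2\widehat G$. Again by scaling, $|H-G|\le C/R$ and $|H(y)|\le CR/|y|^2$. The squared $L^2$ norm equals
$$\iint f(s)\cdot H(s,s')f(s')\,ds'ds,\qquad H(s,s'):=\iint H(y-y')\,d\sigma_s(y)\,d\sigma_{s'}(y').$$
By \eqref{Tb} and \eqref{schur}, the regions $|s-s'|\le4K$ and $|s-s'|\ge R$ contribute at most $CL\ell^2/\Lambda^2$. In the remaining region, $y-y'=(s-s')\tau(s)+O(1+\kappa|s-s'|^2)$, and $|y-y'|$ is comparable to $|s-s'|$. Since $\kappa\le K/R$, it follows that
$$H(s,s')=\frac{G(\tau(s))}{|s-s'|}+O\Big(\frac1{|s-s'|^2}+\frac1R\Big),\qquad f(s')=f(s)+O\Big(\frac{|s-s'|}\Lambda\Big).$$
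The errors again contribute at most $CL\ell^2/\Lambda^2$. The main term is at most $\int2\Lambda f\cdot G(\tau)f=\int w\cdot f$.
\end{proof}

\subsection{Estimates of the screened field}

The mean response of the fibers to a displacement is the operator
$$\cB:=\int S_XS_X^*\,d\nu(X)\quad\mbox{on }\cH.$$
It plays the role of the Brinkman term in the formal theory \cite{sf}. It is nonnegative and commutes with translations. It is bounded, because $\|S_X^*V\|_X^2\le CA\int_{D_X}|\nabla V|^2$.

\begin{prop}\label{screen}
There is $\rho$ with $R\le\rho\le\Lambda_1^{26}R$ such that the part $V_Y^0$ of $S_YT_Y$ with frequencies $|\xi|\le1/\rho$ satisfies
$$Z:=n\Big\langle\big((I+\cB)^{-1}V_Y^0,V_Y^0\big)_\cH\Big\rangle\le C\Lambda_1^{-4}W_*.$$
\end{prop}

\begin{proof}
Put $\eta=\Lambda_1^{-5}$, so that the claim is $Z\le C\Lambda_1\eta W_*$. For a fiber at $x=0$, write $F[t]=\nabla\cdot\Sigma_X[t]$ and $F=F[T]$. Define the Hermitian matrix $B(\xi)\ge0$ by
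\begin{equation}\label{symbol}
\mathsf v^*B(\xi)\mathsf v=n\Big\langle\sup_{\|t\|_X=1}\big|\mathsf v^*\widehat{F[t]}(\xi)\big|^2\Big\rangle,
\end{equation}
where the vector $\mathsf v$ and the function $t$ are complex. The supremum equals a sum over an orthonormal basis. Plancherel's theorem in the position $x$ therefore gives $(\cB V,V)_\cH=(2\pi)^{-3}\int\widehat V^*B\widehat V$. Consequently
\begin{equation}\label{Zint}
Z=\frac n{(2\pi)^3}\int_{|\xi|\le1/\rho}\langle k(\xi)\rangle\,d\xi,
\end{equation}
where
$$k:=\widehat F^*(\widehat G^{-1}+B)^{-1}\widehat F=\sup_{\mathsf v\ne0}\frac{|\mathsf v^*\widehat F|^2}{\mathsf v^*(\widehat G^{-1}+B)\mathsf v}.$$

\noindent{\bf STEP 1.} The cases in which screening is not needed.

We have $k\le C|\widehat F|^2/|\xi|^2$ and $|\widehat F|\le|\xi|\int|T|\le C|\xi|LT_*$. Hence, for all $r>0$,
\begin{equation}\label{verylow}
n\int_{|\xi|\le1/r}\langle k\rangle\le CW_*\frac{L\ell^2}{r^3}.
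\end{equation}
If $\ell\le\eta L$, take $\rho=R$. By \eqref{verylow} with $r=L$, Lemma \ref{one}(i) and \eqref{fL2},
$$Z\le C\eta^2W_*+C\Lambda_1n\ell^3/\Lambda^2\le C\Lambda_1\eta W_*.$$

From now on let $\ell>\eta L$. Then $\min\{L,\sqrt{\mu_1}\}\ge\eta L/\Lambda_1$. If $\phi L^2\le1$, take $\rho=L/\eta$ and apply \eqref{verylow}. If $\phi L^2>1$, take
$$\rho=\eta^{-4}\phi^{-1/2}.$$
In both cases $R\le\rho\le\Lambda_1^{26}R$. It remains to treat the second case.

\medskip\noindent{\bf STEP 2.} A lower bound for $B(\xi)$.

Divide $(-l,l)$ into $N=\lceil\eta^{-2}\rceil$ equal intervals, and let $\Pi$ replace a function by its mean on each of them. Define
$$M=\frac1L\Big\langle\int\tau\otimes\tau\,ds\Big\rangle,\qquad\varpi(\xi)=\frac1L\Big\langle\int\big|\Pi\big(\tau\,\widehat\sigma_s(\xi)\big)\big|^2ds\Big\rangle.$$
We claim that for $|\xi|\le1$,
\begin{equation}\label{coercive}
\mathsf v^*M\mathsf v\le\frac{C\Lambda}{\eta^2\phi}\,\mathsf v^*B(\xi)\mathsf v+C\big(\eta^4+\varpi(\xi)\big)|\mathsf v|^2.
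\end{equation}
Fix a shape. Put $q(s)=\overline{\mathsf v}\,\widehat\sigma_s(\xi)$ and $g=(I-\Pi)(\tau\cdot q)$, and let $t(s)=\int_{-l}^s\overline g$. The function $t$ vanishes at all the division points, so $\|t\|_{L^2}\le2LN^{-1}\|g\|_{L^2}$. Since $\mu_1\Lambda\ge\eta^2L^2$, we get $\|t\|_X^2\le C\Lambda\eta^{-2}\|g\|_{L^2}^2$. On the other hand,
$$\big|\mathsf v^*\widehat{F[t]}\big|=\Big|\int(t'\tau+t\tau')\cdot q\Big|\ge\|g\|_{L^2}^2-\frac{2K}N\|g\|_{L^2}\|q\|_{L^2}.$$
Thus
$$\|g\|_{L^2}^2\le\frac{C\Lambda}{\eta^2}\sup_{\|t\|_X=1}\big|\mathsf v^*\widehat{F[t]}\big|^2+C\eta^4L|\mathsf v|^2.$$
Add $\|\Pi(\tau\cdot q)\|_{L^2}^2$ to both sides and average over the shapes. Since $|\widehat\sigma_s(\xi)|\ge\cos1$, we obtain \eqref{coercive}.

\medskip\noindent{\bf STEP 3.} The exceptional frequencies.

Let $\mathcal O=\{|\xi|\le1/\rho:\varpi(\xi)>\eta^4\}$. Applying Lemma \ref{one}(i) on each of the $N$ intervals gives $\int_{|\xi|\le1/\rho}\varpi\le CN/(L\rho^2)$. Hence $|\mathcal O|\le C\eta^{-6}/(L\rho^2)$.

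By \eqref{symbol} and \eqref{fL2}, $n\langle\widehat F\widehat F^*\rangle\le CLT_*B$ as matrices. Therefore, at every frequency,
$$n\langle k\rangle\le CLT_*\,\mathrm{tr}\big((\widehat G^{-1}+B)^{-1}B\big)\le CLT_*.$$
So $\mathcal O$ contributes at most $C\eta^{-6}T_*/\rho^2=C\eta^2W_*$ to \eqref{Zint}.

\medskip\noindent{\bf STEP 4.} The remaining frequencies.

Let $Q$ be the orthogonal projection onto the eigenspaces of $M$ with eigenvalues below $\eta^2$. For $\xi\notin\mathcal O$ with $|\xi|\le1/\rho$, inequality \eqref{coercive} gives
$$|(I-Q)\mathsf v|^2\le\frac{C\Lambda}{\eta^4\phi}\,\mathsf v^*B\mathsf v+C\eta^2|\mathsf v|^2.$$
Since $|\mathsf v^*\widehat F|\le|\widehat F||(I-Q)\mathsf v|+|Q\widehat F||\mathsf v|$, it follows that
\begin{equation}\label{kb}
k\le\frac{C\Lambda}{\eta^4\phi}|\widehat F|^2+C\,\frac{\eta^2|\widehat F|^2+|Q\widehat F|^2}{|\xi|^2}.
\end{equation}

The force is small in the range of $Q$. Indeed, $\langle\int|Q\tau|^2\rangle=L\,\mathrm{tr}(QM)\le3\eta^2L$. Interpolation on intervals of length about $\sqrt\eta L$, together with \eqref{shape}, gives
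$$L^2\int|Q\tau'|^2\le\frac C\eta\int|Q\tau|^2+C\eta L.$$
By \eqref{Tb}, $|Qf|\le C\ell\Lambda^{-1}(|Q\tau|+L|Q\tau'|)$. Hence
$$n\Big\langle\int|Qf|^2\Big\rangle\le\frac{C\eta W_*}\Lambda,\qquad\mbox{while}\qquad n\Big\langle\int|f|^2\Big\rangle\le\frac{CW_*}\Lambda.$$

By \eqref{verylow}, the ball $|\xi|\le\eta/L$ contributes at most $C\eta^3W_*$ to \eqref{Zint}. On the rest we use \eqref{kb} and Lemma \ref{one}(i), and obtain at most
$$\frac{CW_*}{\eta^4\phi\rho^2}+C\Lambda_1\eta W_*\le C\Lambda_1\eta W_*.$$
This completes the proof.
\end{proof}

\subsection{Estimates of the fluctuations}

Write $\tXi=\Xi-\nu$. A family of functions $g_X$ or $g_{XY}$ on $\R^3$ is called covariant if it is deterministic and is translated along with its fibers.

\begin{lemma}\label{moments}
{\rm(i)} For a covariant family $g_X$,
$$\E\Big|\int g_X(0)\,d\tXi\Big|^2\le\min\Big\{Kn\big\langle\|g_X\|_{L^2}^2\big\rangle,\ n\big\langle\|g_X\|_{L^2}^2\big\rangle+K\big(n\langle\|g_X\|_{L^1}\rangle\big)^2\Big\}.$$
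{\rm(ii)} Let $g_{XY}$ be covariant. Suppose that $\sup_X\|g_{XY}\|_{L^2}^2$ and $\int\|g_{XY}\|_{L^2}^2d\nu(X)$ are both at most $\beta_Y$, a number depending only on the shape of $Y$. Then
$$\mathrm{Var}\iint g_{XY}(0)\,d\tXi(X)\,d\tXi(Y)\le Cn\langle\beta_Y\rangle.$$
\end{lemma}

\begin{proof}
In (i) the left side is $\int g_X(0)\cdot g_Y(0)\,dc_2$. The first bound follows from $2|g_X||g_Y|\le|g_X|^2+|g_Y|^2$ and \eqref{mixing}. For the second, bound the variance by $\E|\sum_Xg_X(0)|^2$, separate the diagonal terms, and use the first condition in \eqref{mixing}.

In (ii) the variance is the integral of $g_{X_1X_2}(0)\cdot g_{X_3X_4}(0)$ against
$$c_2(dX_1,dX_3)\,c_2(dX_2,dX_4)+c_2(dX_1,dX_4)\,c_2(dX_2,dX_3)+c_4.$$
It is therefore at most
$$2K^2\iint|g_{XY}(0)|^2d\nu\,d\nu+\int|g_{X_1X_2}(0)|^2d|c_4|.$$
Both measures are translation invariant. So we may replace $|g(0)|^2$ by $\|g\|_{L^2}^2$, provided we restrict the position of the second fiber to $[0,1)^3$. The result is at most $(2K^2+K)n\langle\beta_Y\rangle$.
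\end{proof}

The maps which send $g$ to these centered integrals are bounded in the $L^2$ norms used in the proof, and they commute with translations. Hence they commute with bounded Fourier multipliers.

\begin{proof}[Proof of \eqref{k2} and \eqref{k3}]
The field $V_Y=-(I+\cB)^{-1}V_Y^0$ satisfies $V_Y^0+\cB V_Y=-V_Y$. By Proposition \ref{screen},
\begin{equation}\label{V}
n\Big\langle\|V_Y\|_\cH^2+(\cB V_Y,V_Y)_\cH+\|V_Y^0+\cB V_Y\|_\cH^2\Big\rangle\le C\Lambda_1^{-4}W_*.
\end{equation}
The left side is continuous in $V\in L^2(m;\cH)$. So we may replace $V_Y$ by a covariant family consisting of translates of finitely many fields in $C_c^\infty$, and keep \eqref{V}. Define
$$t_{XY}=S_X^*V_Y,\qquad t_X=T_X+\int t_{XY}\,d\tXi(Y).$$
The kernel $t_{XY}$ has finite range and the fibers are disjoint, so the family $t_X$ is bounded. By Lemma \ref{one}(ii) and the definition of $\cB$,
\begin{equation}\label{tXY}
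\|t_{XY}\|_X^2\le C\Lambda_1\|V_Y\|_\cH^2,\qquad\int\|t_{XY}\|_X^2\,d\nu(X)=(\cB V_Y,V_Y)_\cH.
\end{equation}

Since $\E(\Xi\otimes\tXi\otimes\tXi)=\nu\otimes c_2+c_3$, we have
$$\M\|t_X-T_X\|_X^2\le\int_{x\in[0,1)^3}\|t_{XY}\|_X^2\;d\big(\nu\otimes|c_2|+|c_3|\big)(X,Y,Y').$$
By translation invariance, we may restrict the position of $Y$ instead of that of $X$. Then \eqref{mixing}, \eqref{tXY} and \eqref{V} bound the integral by $C\Lambda_1^{-3}W_*$. This proves \eqref{k2}.

Up to an additive constant, $\Sigma=\Sigma^0+\Sigma^1+\Sigma^2$, where
\begin{gather*}
\Sigma^0=\int\Sigma_Y[T_Y]\,d\tXi(Y),\qquad\Sigma^1=\int\Big(\int\Sigma_X[t_{XY}]\,d\nu(X)\Big)d\tXi(Y),\\
\Sigma^2=\iint\Sigma_X[t_{XY}]\,d\tXi(X)\,d\tXi(Y).
\end{gather*}
Split $P\Sigma^0=\Phi_1+\Phi_2+\Phi_3$ according to the frequency ranges $|\xi|>2/R$, $\ 1/\rho<|\xi|\le2/R$ and $|\xi|\le1/\rho$.

By the second bound in Lemma \ref{moments}(i), Lemma \ref{one}(iii) and $\phi R^2\le1$,
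$$\E|\Phi_1|^2\le\E|\theta_RP\Sigma^0|^2\le n\Big\langle\int w\cdot f\Big\rangle+\frac{CW_*}\Lambda.$$
By the first bound in Lemma \ref{moments}(i) and Lemma \ref{one}(i),
$$\E|\Phi_2|^2\le C\log\frac{4\rho}R\;n\Big\langle\int|f|^2\Big\rangle\le C\delta W_*.$$
By the same bound and \eqref{V},
$$\E|\Phi_3+P\Sigma^1|^2\le Kn\big\langle\|V_Y^0+\cB V_Y\|_\cH^2\big\rangle\le C\Lambda_1^{-4}W_*.$$
Finally, apply Lemma \ref{moments}(ii) to $g_{XY}=P\Sigma_X[t_{XY}]$. By Lemma \ref{one}(ii) and \eqref{tXY}, we may take $\beta_Y=C\Lambda_1^2\big(\|V_Y\|_\cH^2+(\cB V_Y,V_Y)_\cH\big)$. As $P$ annihilates constants,
$$\E|P\Sigma^2|^2\le C\Lambda_1^{-2}W_*.$$

The fields $\Phi_1$ and $\Phi_2$ are orthogonal. Hence
$$\big(\E|P\Sigma|^2\big)^{1/2}\le\Big(n\Big\langle\int w\cdot f\Big\rangle+C\delta W_*\Big)^{1/2}+\frac{C\sqrt{W_*}}{\Lambda_1}.$$
Since $n\langle\int w\cdot f\rangle\le CW_*$ and $1/\Lambda_1\le\min\{1,\delta\}$, squaring gives \eqref{k3}. Proposition \ref{key} is proved.
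\end{proof}

\section{The force in the fibers}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $|E|\le1$, and let $v$ be the field of Section 3. The minimizer in \eqref{cell} satisfies
\begin{equation}\label{EL}
\E(\C e(u),\nabla\tilde v)=0\qquad\mbox{for all }\tilde v\in\mathcal A.
\end{equation}
Put $e'=e(u)-E-e(v)$. By \eqref{EL}, \eqref{k1} and Theorem \ref{thm1},
\begin{equation}\label{field}
\E(\C e',e')=I[v]-(\C^*E,E)\le C\delta W_*.
\end{equation}

\noindent{\bf Case 1.} $\ell<L$.

Here $W_*=\phi\mu_1$. By \eqref{instress}, \eqref{field} and \eqref{fL2},
$$\M\int|N_X-T_X|\le C\,\E\big(\chi_D|\C^1e'|\big)+C\phi\mu_1\vartheta\le C\sqrt{\phi\mu_1}\sqrt{\delta W_*}+\frac{CW_*}\Lambda\le C\sqrt\delta\,W_*.$$

\noindent{\bf Case 2.} $\ell=L$.

In this case the strain in the fibers may be too small to control $N_X$, and we use the strain in the matrix. Let
$$g_X=\mathrm{sgn}(N_X-T_X),\qquad q_X(s)=\int_0^sg_X\tau,$$
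so that $|q_X|\le\ell$ and $|q_X'|\le1$. Put $\tilde v_X=q_X(s)$ in $D_X$, $\ \tilde v_X=\varphi(|z|)q_X(s)$ for $1\le|z|\le R_1$, and $\tilde v_X=0$ elsewhere. These fields satisfy \eqref{vb}, hence \eqref{Psi}. By Lemma \ref{neck}, $\tilde v=\sum\zeta_X\tilde v_X$ belongs to $\mathcal A$ and $\E|\nabla\tilde v|^2\le CW_*$.

In the tubular part of $D_X$ we have $\nabla\tilde v=J^{-1}g_X\,\tau\otimes\tau$, and in its caps $\nabla\tilde v=0$. So \eqref{EL} reads
$$\M\int g_XN_X=-\E\Big[\chi_{\R^3\setminus D}\big(\C^0(e'+E+e(v)),\nabla\tilde v\big)\Big].$$
The term with $e'$ is $O(\sqrt\delta\,W_*)$ by \eqref{field}. The term with $E$ is $O(\phi)$, since $\E\nabla\tilde v=0$ and $|\nabla\tilde v|\le C$ in $D$. In the term with $e(v)$, Lemma \ref{neck} allows us to remove the cutoffs $\zeta_X$ at a cost $O(W_*/\Lambda)$.

It remains to compute the contribution of one fiber. In the tube, $\nabla\tilde v_X=q_X\otimes\nabla\varphi+O(\varphi)$. The traction of $U$ on each circle has resultant $-f$, and $\varphi(2)-\varphi(R_1/2)=1+O(1/\Lambda)$. Estimating the errors by \eqref{vb} and \eqref{vU}, as in the proof of \eqref{outside}, we find
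$$\int_{\R^3\setminus D_X}(\C^0e(v_X),\nabla\tilde v_X)=\int f\cdot q_X+O\Big(\frac{LT_*}\Lambda\Big)=-\int g_XT_X+O\Big(\frac{LT_*}\Lambda\Big).$$
Therefore $\M\int g_X(N_X-T_X)\le C\sqrt\delta\,W_*$, which is the assertion.
\end{proof}

\section{Appendix: A hard-core model and the limit of infinite coefficients}

We first show that \eqref{mixing} holds for Mat\'ern's hard-core model \cite{ma}. Take a Poisson process of fibers satisfying \eqref{shape}, with intensity $\nu_0=n_0\,dx\,m_0(d\omega)$. Delete every fiber whose closure meets the closure of another one. The remaining process $\Xi$ is stationary and ergodic. Let $\mathcal N(X)=\{Y:\overline D_Y\cap\overline D_X\ne\emptyset\}$.

\begin{theorem}
If $\nu_0(\mathcal N(X))\le K_0$ for all $X$, then $e^{-K_0}\nu_0\le\nu\le\nu_0$, and \eqref{mixing} holds with a constant depending only on $K_0$.
\end{theorem}

We always have $\nu_0(\mathcal N(X))\le Cn_0L^2$. So this model reaches volume fractions of order $1/L$ for arbitrary shapes and directions. For parallel straight fibers $\nu_0(\mathcal N(X))\le Cn_0L$, and every small volume fraction is reached, however large $L$ is.

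\begin{proof}
In this proof $C$ depends only on $K_0$. By the Mecke formula, the $j$-th factorial moment measure has density
$$\rho_j=\prod_{i<k}\chi_{\{X_k\notin\mathcal N(X_i)\}}\ \exp\Big(-\nu_0\Big(\bigcup_i\mathcal N(X_i)\Big)\Big)$$
with respect to $\nu_0^{\otimes j}$. Thus $e^{-K_0}\le\rho_1\le1$ and $\rho_2\le1$, which gives the first condition in \eqref{mixing}.

For $S\subset\{1,\dots,j\}$ let $\alpha_S=\nu_0(\bigcap_{i\in S}\mathcal N(X_i))$. By inclusion and exclusion,
$$\rho_j=\prod_i\rho_1(X_i)\prod_{|S|\ge2}(1+h_S),$$
where $h_S$ depends only on $(X_i)_{i\in S}$. We have $|h_S|\le C\alpha_S$ if $|S|\ge3$, and $|h_S|\le C\alpha_S+\chi_{\{X_k\in\mathcal N(X_i)\}}$ if $S=\{i,k\}$. Expanding the product shows that the factorial cumulant density is $\prod_i\rho_1(X_i)$ times the sum of $\prod_Sh_S$ over all connected hypergraphs on $\{1,\dots,j\}$.

Fix such a hypergraph. Starting from the vertex $1$, order its edges so that each contains a vertex already reached. If an edge brings no new vertex, bound $|h_S|$ by $C$. Otherwise use $\alpha_S\le\alpha_{S'}$, where $S'$ consists of the new vertices and one old vertex. The integral of $\alpha_{S'}$ over the new vertices is at most $K_0^{|S'|}$, and that of the indicator is at most $K_0$. Integrating in reverse order, we see that the integral over $X_2,\dots,X_j$ is at most $C$ for $j\le4$, uniformly in $X_1$.

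The measure $c_j$ is a finite sum of factorial cumulant measures of order at most $j$, placed on diagonals; see \cite{dv}. This proves the second condition in \eqref{mixing}.
\end{proof}

For rigid fibers, the effective energy is the minimum of $\E(\C^0e,e)$ over the fields $e$ in the mean square closure of $\{E+e(v):v\in\mathcal A\}$ which vanish in $D$. This is the stationary version of the problem with partially infinite coefficients in \cite{bll}.

\begin{proof}[Proof of Corollary \ref{cor}]
For finite $\mu_1$, integrate \eqref{profile} and apply Theorem \ref{thm1}. The factor $\phi E_1(1-\tanh(\beta L)/(\beta L))$ is comparable to $W_*$.

Now let $\mu_1\to\infty$ with $\lambda_1/\mu_1$ fixed. The numbers $(\C^*E,E)$ increase, are bounded by Theorem \ref{thm1}, and do not exceed the rigid energy. The strains $e(u)$ are bounded in mean square and tend to zero in $D$. Any weak limit is therefore admissible for the rigid problem. By lower semicontinuity, $(\C^*E,E)$ converges to the rigid energy. For large $\mu_1$, the quantities in \eqref{scales} do not depend on $\mu_1$, and the factor above tends to $\phi E_1\beta^2L^2/3=4\pi\mu nL^3/(3\Lambda)$.
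\end{proof}

\end{document}
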